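\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newcommand{\G}{\Gamma}
\newcommand{\C}{\mathcal C}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\op}{{\operatorname{op}}}
\newcommand{\bc}{\mathbf c}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thmA}{Theorem}

\begin{document}

\title[Jacobian algebras with a given quiver]{2-Calabi--Yau tilted algebras with a given quiver are wild}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the non-degenerate potentials on a family of quivers with four vertices, each of which has a reddening sequence. The potentials correspond to trilinear forms. Their Jacobian algebras are finite dimensional, and two of them are isomorphic only if the forms are. As a consequence, every algebra of dimension $n\geq 2$ can be recovered from a 2-Calabi--Yau tilted algebra whose quiver depends only on $n$. Projective varieties can be encoded in the same way.
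\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be an algebraically closed field. Buan, Marsh and Reiten \cite{bmr} described the relations of a cluster-tilted $K$-algebra of finite representation type in terms of its quiver. They deduced that the quiver determines the algebra, and asked how far this extends. It was shown in \cite{birs} that it extends to all cluster-tilted algebras.

The natural setting for the question is now the theory of quivers with potential \cite{dwz}. The potentials which are compatible with the mutations of a cluster algebra are the \emph{non-degenerate} ones. If the Jacobian algebra of a potential is finite dimensional, then by \cite{am} it is \emph{2-Calabi--Yau tilted}, that is, it is the endomorphism algebra of a cluster-tilting object in a Hom-finite 2-Calabi--Yau category. One would like to know how many such algebras can share a quiver.

Some control could be expected for quivers with a \emph{reddening sequence}. This class contains the quivers of cluster-tilted algebras, and for its members the shift of the initial cluster-tilting object is reached by mutations. We show that there is no such control, already for four vertices. Classifying the non-degenerate Jacobian algebras on these quivers is at least as hard as classifying all finite dimensional algebras.

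Fix integers
\begin{equation}\label{abc}
a,c\geq 2,\qquad b\geq 1,\qquad a\leq bc,\qquad c\leq ab.
\end{equation}
Let $Q(a,b,c)$ be the following quiver, where a label gives the number of arrows.
$$
\xymatrix@C=45pt{
1 \ar[r]^{a} & 2 \ar[d]^{b}\\
4 \ar[u]^{abc-1} & 3 \ar[l]^{c}
}
$$
Let $A,B,C,D$ be the vector spaces spanned by the arrows starting in $1,2,3,4$, respectively. By a \emph{tensor} we mean a linear form $t$ on $A\otimes B\otimes C$. Two tensors are \emph{isomorphic} if they lie in the same orbit of $\GL(A)\times\GL(B)\times\GL(C)$. We call $t$ \emph{concise} if the induced maps $A\to (B\otimes C)^\vee$ and $C\to (A\otimes B)^\vee$ are injective, where $\vee$ denotes the dual space. No condition is imposed at $B$. By \eqref{abc}, the concise tensors form a dense open set.

For $t\neq0$, choose a basis $\rho_1,\dots,\rho_{abc-1}$ of $\Ker t$, and let $\delta_1,\dots,\delta_{abc-1}$ be the arrows from $4$ to $1$. Put
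$$W_t=\sum_j\rho_j\delta_j,$$
and let $\G_t$ be the Jacobian algebra of $W_t$. The main result reads as follows.

\begin{thmA}
Let $Q=Q(a,b,c)$.
\begin{itemize}
\item[(a)] The quiver $Q$ has a reddening sequence.
\item[(b)] The assignment $t\mapsto W_t$ gives a bijection from the isomorphism classes of concise tensors to the right equivalence classes of non-degenerate potentials on $Q$.
\item[(c)] For $t$ concise, $\G_t$ is finite dimensional, and hence 2-Calabi--Yau tilted. Its Cartan matrix does not depend on $t$.
\item[(d)] For $t$ and $t'$ concise, $\G_t\simeq\G_{t'}$ if and only if $t\simeq t'$.
\end{itemize}
\end{thmA}

Applying this to multiplication maps, we obtain the following.

\begin{thmA}
To each associative unital $K$-algebra $\Lambda$ of dimension $n\geq2$ one can attach a non-degenerate potential on $Q(n,n,n)$, with finite dimensional Jacobian algebra $\G_\Lambda$, in such a way that $\G_\Lambda\simeq\G_{\Lambda'}$ if and only if $\Lambda\simeq\Lambda'$.
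\end{thmA}

There is a similar statement for polarized projective varieties (Corollary \ref{varieties}). The number four is the smallest possible, since a quiver with at most three vertices and a reddening sequence has only one non-degenerate potential (Proposition \ref{three}).

For the cluster categories themselves our result is weaker. We prove that the category of $W_t$ determines $t$ up to countably many possibilities (Corollary \ref{categories}). Over an uncountable field this gives families of such categories, with a single quiver on four vertices, depending on arbitrarily many parameters. We do not decide exactly when two of these categories are equivalent, nor whether all their cluster-tilting objects are connected by mutations.

Gei\ss, Labardini-Fragoso and Schr\"oer \cite{gls} proved that most quivers of finite mutation type have essentially one non-degenerate potential. They remarked that a classification for arbitrary quivers appears hopeless. Our theorem makes this precise, even for finite dimensional Jacobian algebras on quivers with a reddening sequence.

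Examples of non-uniqueness were known before. Weighted projective lines with $r\geq4$ weights give families of 2-Calabi--Yau tilted algebras with at least $r+2$ vertices, whose parameters are the positions of $r$ points on a line; see \cite{bkl,fg}. Ladkani \cite{lad} found infinitely many non-degenerate potentials on the quivers of once-punctured closed surfaces, with Jacobian algebras of different dimensions. A family of Jacobi-finite potentials distinguished by the eigenvalues of a matrix occurs in the appendix of \cite{hz}. As far as we know, no wild classification problem had been realized by non-degenerate Jacobi-finite potentials.

Our test for non-degeneracy is a variant of the one of de Thanhoffer de V\"olcsey and Van den Bergh \cite{tv} for 3-Calabi--Yau algebras, and its proof follows their idea. The reddening sequence we use returns to the initial quiver up to relabelling. Mutation cycles of this kind are studied in \cite{en,fn}.

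\section{Preliminaries}

\subsection{Jacobian algebras and cluster categories}

We follow \cite{dwz}, except that paths are composed from left to right. Quivers are finite and have no loops. A \emph{potential} $W$ on $Q$ is a possibly infinite linear combination of oriented cycles of positive length, taken up to cyclic equivalence. The Jacobian ideal $J(W)$ is the closure of the ideal generated by the cyclic derivatives $\partial_xW$ in the completed path algebra. The quotient by $J(W)$ is the \emph{Jacobian algebra}.

A \emph{right equivalence} is an isomorphism of completed path algebras which fixes the vertices and takes one potential to the other. It induces an isomorphism of Jacobian algebras. We write $\Def(Q,W)$ for the space of all potentials on $Q$ modulo the closure of those which are cyclically equivalent to an element of $J(W)$.

We use the following results from \cite[Theorem 3.5]{am} and \cite[Theorem 2.3]{dk}.

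\begin{thm}\label{cluster}
\begin{itemize}
\item[(a)] If the Jacobian algebra of $(Q,W)$ is finite dimensional, then it is the endomorphism algebra of a cluster-tilting object in a Hom-finite 2-Calabi--Yau triangulated category, the cluster category of $(Q,W)$.
\item[(b)] A rigid object in this category is determined up to isomorphism by its index, which is a vector with integer entries. In particular there are at most countably many cluster-tilting objects up to isomorphism.
\end{itemize}
\end{thm}

\subsection{Mutation of potentials}

Let $k$ be a vertex which is not on a 2-cycle. The \emph{premutation} $\tilde\mu_k(Q,W)$ has a new arrow $[xy]$ for each path $xy$ of length two through $k$. Each arrow $x$ incident with $k$ is replaced by an opposite arrow $x^*$. The new potential is
$$[W]+\sum_{x,y}[xy]y^*x^*,$$
where $[W]$ is obtained by rotating each cycle so that it does not start in $k$, and then replacing each such $xy$ by $[xy]$.

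By the splitting theorem \cite[Theorem 4.6]{dwz}, every quiver with potential is right equivalent to the direct sum of a trivial one and a \emph{reduced} one, whose potential has no terms of length two. The reduced part has the same Jacobian algebra. The number of pairs of arrows removed between two vertices is the rank of the bilinear form given by the 2-cycles of the potential on these vertices.

The \emph{mutation} $\mu_k(Q,W)$ is the reduced part of $\tilde\mu_k(Q,W)$. A potential is \emph{non-degenerate} if no sequence of mutations produces a quiver with a 2-cycle. This property is invariant under right equivalence and under reversing all arrows. It is inherited by the restriction to a full subquiver \cite[Corollary 22]{lf}. We also need the following, which is \cite[Proposition 6.9]{dwz} together with its proof.

\begin{prop}\label{def}
The map $\omega\mapsto[\omega]$ on cycles induces an isomorphism from $\Def(Q,W)$ to $\Def(\tilde\mu_k(Q,W))$.
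\end{prop}

Suppose that the arrows have been given integer degrees, and that all terms of $W$ have degree $1$. The premutation then has the same property, if we put
$$\deg[xy]=\deg x+\deg y,\qquad \deg x^*=1-\deg x,\qquad \deg y^*=-\deg y$$
for $x$ ending in $k$ and $y$ starting in $k$. The splitting can be carried out by a right equivalence which preserves degrees; see \cite{ao,tv}. So $\mu_k(Q,W)$ is again graded, with a potential of degree $1$.

The next lemma should be compared with \cite[Theorem 3.1]{tv}.

\begin{lem}\label{test}
Let $(Q,W)$ be reduced and graded, with $W$ of degree $1$. Assume that $\Def(Q,W)$ is finite dimensional, and that every cycle of degree different from $1$ is zero in it. Then $W$ is non-degenerate.
\end{lem}

\begin{proof}
We first show that $Q$ has no 2-cycles. Assume there are arrows in both directions between $i$ and $j$. A derivative $\partial_xW$ involves only paths of length at least two with distinct end points. Hence the cycles occurring in elements of $J(W)$ have length at least three, and every 2-cycle is non-zero in $\Def(Q,W)$. So every 2-cycle has degree $1$.

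A cycle of length $2r$ in the full subquiver on $\{i,j\}$ therefore has degree $r$. Since $W$ is reduced and of degree $1$, its restriction to this subquiver is zero. Factoring out all other vertices then sends $J(W)$ to zero. It follows that the square of a 2-cycle on $\{i,j\}$ is non-zero in $\Def(Q,W)$. It has degree $2$, which is a contradiction.

Thus we may mutate at any vertex $k$, and no loops are created. By Proposition \ref{def}, the space $\Def(\tilde\mu_k(Q,W))$ is finite dimensional and spanned by cycles of degree $1$. The subspace which is factored out in its definition is closed under taking homogeneous components. So all cycles of other degrees are zero in it. The same holds for the reduced part, and hence $\mu_k(Q,W)$ satisfies the hypotheses of the lemma. The result follows by induction on the number of mutations.
\end{proof}

\subsection{Reddening sequences}

Let $Q$ have no 2-cycles. We attach to each vertex $j$ a vector $\bc_j$, starting with the standard basis vectors $\bc_j=e_j$. When $Q$ is mutated at $k$, the vector $\bc_k$ changes sign. If $\bc_k\geq0$, we add $\bc_k$ to $\bc_j$ once for each arrow $j\to k$. If $\bc_k\leq0$, we add $\bc_k$ to $\bc_j$ once for each arrow $k\to j$. Here the arrows and $\bc_k$ are taken before the mutation. The $\bc_j$ are the usual $c$-vectors, and one of the two cases always applies.

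A sequence of mutations is \emph{reddening} if at its end $\bc_j\leq0$ for all $j$. The $g$-vectors of the final cluster are then the vectors $-e_j$. We refer to \cite{kd} for these notions.

The following observation is well known; compare \cite{gls,sev}.

\begin{prop}\label{three}
A quiver with at most three vertices which has a reddening sequence has exactly one non-degenerate potential up to right equivalence.
\end{prop}

\begin{proof}
Assume that the quiver is not mutation equivalent to an acyclic one. Then every quiver in its mutation class is an oriented triangle. Give each initial cluster variable as its degree the number of arrows on the opposite side.

If a vertex has $x$ incoming and $y$ outgoing arrows, and the opposite side has $z$ arrows, then both exchange monomials have degree $xy$. The new variable has degree $xy-z$, which is the number of arrows on the new opposite side. So all cluster variables are homogeneous of positive degree. A variable with $g$-vector $-e_j$ would have negative degree, so there is no reddening sequence.

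Hence the quiver is mutation equivalent to an acyclic quiver. The latter has only the zero potential, which is non-degenerate, and mutation is an involution on right equivalence classes \cite[Theorem 5.7]{dwz}.
\end{proof}

\section{Cyclic quivers with four vertices}\label{cyclic}

From now on $Q=Q(a,b,c)$. In this section we find a reddening sequence, and we obtain necessary conditions for a potential on $Q$ to be non-degenerate. We put
$$N=abc-1,\qquad u=bc-a,\qquad v=ab-c,$$
and
$$r=u+bv=a(b^2-1),\qquad s=v+bu=c(b^2-1).$$
All these numbers are non-negative by \eqref{abc}.

\begin{prop}\label{red}
Mutating successively at $2,3,4,3,1,2,4,2,3$ is a reddening sequence for $Q$.
\end{prop}

\begin{proof}
Let $m_{ij}$ be the number of arrows $i\to j$ minus the number of arrows $j\to i$. Each row of the table is obtained from the one above it by the indicated mutation.
$$
{\small
\setlength{\arraycolsep}{3.5pt}
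\begin{array}{c|cccccc|cccc}
 & m_{12}&m_{13}&m_{14}&m_{23}&m_{24}&m_{34}&\bc_1&\bc_2&\bc_3&\bc_4\\ \hline
 & a&0&-N&b&0&c & e_1&e_2&e_3&e_4\\
\mu_2& -a&ab&-N&-b&0&c & (1,a,0,0)&-e_2&e_3&e_4\\
\mu_3& r&-ab&1&b&0&-c & (1,a,ab,0)&-e_2&-e_3&e_4\\
\mu_4& r&-v&-1&b&0&c & (1,a,ab,1)&-e_2&-e_3&-e_4\\
\mu_3& u&v&-1&-b&bc&-c & (1,a,c,1)&-e_2&e_3&-(0,0,c,1)\\
\mu_1& -u&-v&1&-b&a&-ab & -(1,a,c,1)&-e_2&e_3&(1,a,0,0)\\
\mu_2& u&-s&1&b&-a&0 & -(1,bc,c,1)&e_2&e_3&e_1\\
\mu_4& bc&-s&-1&b&a&0 & -(0,bc,c,1)&e_2&e_3&-e_1\\
\mu_2& -bc&c&N&-b&-a&0 & -(0,0,c,1)&-e_2&e_3&-e_1\\
\mu_3& 0&-c&N&b&-a&0 & -e_4&-e_2&-e_3&-e_1
\end{array}}
$$
All vectors in the last row are non-positive.
\end{proof}

We denote tensor products of spaces of arrows by juxtaposition. For instance $E=ABC$ is the span of the paths of length three from $1$ to $4$. Every cycle in $Q$ has length divisible by four. So any potential can be written as $W=W_4+W'$, where $W_4\in E\otimes D$ and all terms of $W'$ have length at least eight.

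\begin{prop}\label{necessary}
If $W$ is non-degenerate, then $W_4=W_t$ for a concise tensor $t$ and a suitable basis of $\Ker t$.
\end{prop}

\begin{proof}
Mutate at $2$, and restrict to the vertices $1,3,4$. This gives an oriented triangle with spaces of arrows $H=[AB]$, $C$ and $D$. Its potential is $[W]$, and it is non-degenerate.

Now premutate at $3$. The arrows $[h\gamma]$ from $1$ to $4$ form a basis of $E$, and the potential is
$$W_4+\sum_{h,\gamma}[h\gamma]\gamma^*h^*+(\text{terms of length at least }4).$$
There are $N+1$ arrows from $1$ to $4$ and $N$ arrows from $4$ to $1$. No 2-cycle may remain after reduction, so $W_4$ has rank $N$. Hence $W_4=\sum_j\rho_j\delta_j$ with $\rho_1,\dots,\rho_N$ linearly independent in $E$. Let $t$ be a linear form whose kernel is their span, so that $W_4=W_t$.

Choose $p\in E$ with $t(p)=1$. Identify the span of the paths $\gamma^*h^*$ with $E^\vee$, by letting these paths be the basis dual to the $[h\gamma]$. If $\sigma_1,\dots,\sigma_N,t$ is the basis dual to $\rho_1,\dots,\rho_N,p$, then
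$$\sum_{h,\gamma}[h\gamma]\gamma^*h^*=\sum_j\rho_j\sigma_j+pt.$$
The substitution $\delta_j\mapsto\delta_j-\sigma_j$ turns the potential into $\sum_j\rho_j\delta_j+pt$ plus terms of length at least four. The remaining substitutions in the splitting theorem change only terms of length at least four. So the reduced part is the oriented triangle with arrows $p$, $\gamma^*$ and $h^*$, and with potential
$$\sum_{h,\gamma}t(h,\gamma)\,p\gamma^*h^*+(\text{terms of length at least }6).$$

Finally premutate at $4$. There are now $c$ arrows $[p\gamma^*]$ from $1$ to $3$, and $ab\geq c$ arrows $h^*$ from $3$ to $1$. The quadratic part of the potential has the matrix $(t(h,\gamma))$. Again no 2-cycle may remain, so this matrix has rank $c$. This says that $C\to(AB)^\vee$ is injective.

The same argument applied to $Q^{\op}\simeq Q(c,b,a)$ shows that $A\to(BC)^\vee$ is injective.
\end{proof}

\section{The relations}\label{relations}

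Throughout this section $t$ is a concise tensor. We determine the algebra $\G_t$, and deduce the converse of Proposition \ref{necessary}.

Let $R=\Ker t\subseteq E$. We identify $D$ with $R^\vee=E^\vee/Kt$, by letting the $\delta_j$ be dual to the $\rho_j$. Write $\delta\colon E^\vee\to D$ for the projection. In sums, $\alpha,\beta,\gamma$ run through the arrows in $A,B,C$, and $\alpha^\vee,\beta^\vee,\gamma^\vee$ denote the dual bases. Then
\begin{equation}\label{canonical}
W_t=\sum_{\alpha,\beta,\gamma}\alpha\beta\gamma\;\delta(\alpha^\vee\otimes\beta^\vee\otimes\gamma^\vee).
\end{equation}
In particular, up to right equivalence $W_t$ depends only on the isomorphism class of $t$. The derivatives with respect to the $\delta_j$ span $R$. The other derivatives span the spaces consisting of the elements
\begin{align}
&\sum_{\beta,\gamma}\beta\gamma\;\delta(\xi\otimes\beta^\vee\otimes\gamma^\vee), && \xi\in A^\vee,\label{relA}\\
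&\sum_{\gamma,\alpha}\gamma\;\delta(\alpha^\vee\otimes\eta\otimes\gamma^\vee)\;\alpha, && \eta\in B^\vee,\label{relB}\\
&\sum_{\alpha,\beta}\delta(\alpha^\vee\otimes\beta^\vee\otimes\zeta)\;\alpha\beta, && \zeta\in C^\vee.\label{relC}
\end{align}

All relations are homogeneous of length three. The paths with a given initial vertex and a given positive length span a space $w$ which is a subword of $\cdots ABCDABCD\cdots$. Let $\G(w)$ be the quotient of $w$ by the relations at all positions of three consecutive letters. The radical of $\G_t$ is the product of the spaces $\G(w)$.

We identify $\G(ABC)=E/R$ with $K$ by means of $t$. Let $t(A)$ be the image of $A$ in $(BC)^\vee$, and put $F=(BC)^\vee/t(A)$. This space has dimension $u$. Also put $\iota=\sum_\alpha\alpha^\vee\otimes\alpha\in A^\vee\otimes A$.

\begin{lem}\label{start}
We have
\begin{itemize}
\item[(a)] $\G(ABCD)\simeq A^\vee\otimes F$,
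\item[(b)] $\G(ABCDA)\simeq (A^\vee\otimes A/K\iota)\otimes F$,
\item[(c)] $\G(ABCDAB)\simeq\G(ABCDA)\otimes B$,
\item[(d)] $\G(ABCDABC)=0$.
\end{itemize}
\end{lem}

\begin{proof}
(a): Modulo $RD$, the space $ABCD$ is identified with $D$. Multiplying \eqref{relA} on the left by $\alpha_0\in A$ gives $\delta(\xi\otimes t(\alpha_0,-,-))$. These elements span the image of $A^\vee\otimes t(A)$. This subspace of $E^\vee$ contains $t$, so the quotient is $A^\vee\otimes F$.

(b): We must factor out of $A^\vee\otimes F\otimes A$ the products of \eqref{relB} on the left with elements $\alpha_0\beta_0\in AB$. Such a product is
$$\sum_\alpha\delta\bigl(\alpha^\vee\otimes\eta\otimes t(\alpha_0,\beta_0,-)\bigr)\,\alpha.$$
The forms $t(\alpha_0,\beta_0,-)$ span $C^\vee$, because $t$ is concise. Hence the products span the space of all
\begin{equation}\label{trace}
\sum_\alpha\alpha^\vee\otimes f\otimes\alpha,\qquad f\in F.
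\end{equation}

(c): The only new relations are the elements \eqref{relC}. Each of them is a sum of elements of the form \eqref{trace} tensored with an arrow $\beta$. So it is already zero.

(d): Factor out the relations in the initial $ABCD$ and in the final $ABC$. This identifies $ABCDABC$ with $A^\vee\otimes F$. The product of \eqref{trace} on the right with $\beta_0\gamma_0\in BC$ becomes
$$\sum_\alpha t(\alpha,\beta_0,\gamma_0)\,\alpha^\vee\otimes f=t(-,\beta_0,\gamma_0)\otimes f.$$
The forms $t(-,\beta_0,\gamma_0)$ span $A^\vee$, again because $t$ is concise. So nothing is left.
\end{proof}

Next we consider the words which do not contain $ABC$. These are the subwords of $BCDAB$.

\begin{lem}\label{short}
If $w$ is a subword of $BCDAB$, then $\dim_K\G(w)$ does not depend on $t$.
\end{lem}

\begin{proof}
If $D$ does not occur in $w$, there are no relations. So let $w=XDY$, where $X$ is $K$, $C$ or $BC$, and $Y$ is $K$, $A$ or $AB$. Omitting the symbol $\delta$ from \eqref{relA}, \eqref{relB} and \eqref{relC}, we lift the relations in $w$ to a subspace $L$ of $X\otimes E^\vee\otimes Y$. This subspace does not depend on $t$, and
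$$\G(w)=(X\otimes E^\vee\otimes Y)\big/\bigl(L+X\otimes t\otimes Y\bigr).$$
It is therefore enough to show that $L\cap(X\otimes t\otimes Y)=0$. After multiplying on both sides by suitable paths, we may assume that $X=BC$ and $Y=AB$.

Let $z$ lie in the intersection. Contract the two outer factors $B$ with fixed linear forms. Then contract the factor $C$ with $\zeta\in C^\vee$ and the factor $A$ with $\xi\in A^\vee$. The result is $\lambda(\zeta,\xi)\,t$ for a bilinear form $\lambda$.

Under these contractions a multiple of \eqref{relA} or \eqref{relB} goes into $A^\vee\otimes B^\vee\otimes\zeta$, while a multiple of \eqref{relC} goes into $\xi\otimes B^\vee\otimes C^\vee$. Since $z\in L$, it follows that $\lambda(\zeta,\xi)\,t$ vanishes on $\Ker\xi\otimes B\otimes\Ker\zeta$.

The pairs of non-zero forms $(\zeta,\xi)$ for which $t$ does not vanish on this space form an open set. It is non-empty, since $t\neq0$ and $a,c\geq2$. Thus $\lambda$ vanishes on a dense set, and $\lambda=0$. The forms on the outer factors were arbitrary, so $z=0$.
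\end{proof}

\begin{prop}\label{finite}
The algebra $\G_t$ is finite dimensional, with $\rad^{10}\G_t=0$. For every word $w$, the dimension of $\G(w)$ does not depend on $t$.
\end{prop}

\begin{proof}
Every word of length ten contains $ABCDABC$. So the first claim follows from Lemma \ref{start}(d).

The second claim holds for words without $ABC$ by Lemma \ref{short}, and for words beginning with $ABC$ by Lemma \ref{start}. Passing to the opposite quiver, we see that it also holds for words ending with $ABC$.

Now let $w=w'ABCw''$. Any three consecutive letters lie in $w'ABC$ or in $ABCw''$. As $\G(ABC)$ has dimension one, we get
$$\G(w)\simeq\G(w'ABC)\otimes\G(ABCw''),$$
and the claim follows.
\end{proof}

\begin{prop}\label{sufficient}
\begin{itemize}
\item[(a)] The potential $W_t$ is non-degenerate.
\item[(b)] If all terms of a potential $W'$ have length at least eight, then $W_t+W'$ is right equivalent to $W_t$.
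\end{itemize}
\end{prop}

\begin{proof}
A cycle of length at least eight can be rotated so that it begins with a path in $ABCDABC$. By Lemma \ref{start}(d) it is cyclically equivalent to an element of $J(W_t)$.

(a): Give the arrows in $D$ degree $1$, and all other arrows degree $0$. Then $W_t$ has degree $1$, and a cycle of length $4k$ has degree $k$. So the hypotheses of Lemma \ref{test} hold.

(b): Let $S$ be the part of $W'$ of smallest length $m\geq8$. By the above, $S$ is cyclically equivalent to $\sum_xq_x\,\partial_xW_t$, where $q_x$ is a linear combination of paths of length $m-3$ parallel to the arrow $x$.

The substitution $x\mapsto x-q_x$ subtracts this sum from $W_t+W'$, up to cyclic equivalence. All its other effects have length at least $2m-4>m$. So it gives $W_t$ plus terms of length greater than $m$. We repeat this step. The lengths of the $q_x$ tend to infinity, so the composite of the substitutions converges to the required right equivalence.
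\end{proof}

\section{Main results}

We can now prove the results announced in the introduction.

\begin{thm}\label{main}
Let $a,b,c$ satisfy \eqref{abc}, and let $Q=Q(a,b,c)$.
\begin{itemize}
\item[(a)] The quiver $Q$ has a reddening sequence.
\item[(b)] The assignment $t\mapsto W_t$ gives a bijection from the isomorphism classes of concise tensors to the right equivalence classes of non-degenerate potentials on $Q$.
\item[(c)] For $t$ concise, $\G_t$ is finite dimensional, and hence 2-Calabi--Yau tilted. Its Cartan matrix does not depend on $t$.
\item[(d)] For $t$ and $t'$ concise, $\G_t\simeq\G_{t'}$ if and only if $t\simeq t'$.
\end{itemize}
\end{thm}

\begin{proof}
Part (a) is Proposition \ref{red}. Part (c) follows from Proposition \ref{finite} and Theorem \ref{cluster}(a).

We next prove (d). If $t\simeq t'$, then $W_t$ and $W_{t'}$ are right equivalent by \eqref{canonical}, so $\G_t\simeq\G_{t'}$.

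Conversely, assume that $\G_t\simeq\G_{t'}$. Both algebras are graded by path length, and each is isomorphic to the graded algebra associated with its radical filtration. So there is a graded isomorphism between them. It permutes the vertices by an automorphism of $Q$. Since $a,c\geq2$, the number $abc-1$ is greater than $a$, $b$ and $c$. Hence all vertices are fixed.

The isomorphism therefore restricts to linear automorphisms of $A$, $B$ and $C$. Their tensor product takes the kernel of the multiplication map $ABC\to\G_t$ to the kernel of $ABC\to\G_{t'}$. These kernels are $\Ker t$ and $\Ker t'$. So $t'$ is isomorphic to a non-zero scalar multiple of $t$, and hence to $t$.

Finally we prove (b). The map is well defined by \eqref{canonical} and Proposition \ref{sufficient}(a). It is surjective by Propositions \ref{necessary} and \ref{sufficient}(b). It is injective by (d), since right equivalent potentials have isomorphic Jacobian algebras.
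\end{proof}

Mutation is a bijection on right equivalence classes of non-degenerate potentials. So the same tensors classify the non-degenerate potentials on every quiver mutation equivalent to $Q$.

The classification of trilinear forms is known to contain the classification of pairs of matrices up to simultaneous conjugation \cite{bs}, and restricting to concise forms only removes zero summands. In the next two results we give direct encodings of other classification problems.

Let $\Lambda$ be an associative unital algebra of dimension $n\geq2$. Take $A=C=\Lambda$ and $B=\Lambda^\vee$, and put
$$t_\Lambda(x,\beta,y)=\beta(xy).$$
This tensor is concise, since $\Lambda$ has a unit. We write $\G_\Lambda$ for the corresponding algebra.

\begin{thm}\label{algebras}
The algebra $\G_\Lambda$ is the finite dimensional Jacobian algebra of a non-degenerate potential on $Q(n,n,n)$. We have $\G_\Lambda\simeq\G_{\Lambda'}$ if and only if $\Lambda\simeq\Lambda'$.
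\end{thm}

\begin{proof}
By Theorem \ref{main} we only have to show that $t_\Lambda\simeq t_{\Lambda'}$ implies $\Lambda\simeq\Lambda'$. This is a classical fact about isotopy due to Albert \cite{al}, and we recall the argument.

An isomorphism of the tensors gives linear bijections $f,g,h\colon\Lambda\to\Lambda'$ with $h(xy)=f(x)g(y)$. In particular
$$h(x)=f(x)g(1)=f(1)g(x).$$
Hence $f(1)$ and $g(1)$ are invertible, and so is $z=h(1)=f(1)g(1)$. We then have $h(xy)=h(x)z^{-1}h(y)$. Thus $x\mapsto z^{-1}h(x)$ is an isomorphism of algebras.
\end{proof}

Now let $X$ be a projective variety of positive dimension, with a very ample line bundle $\mathcal L$. Assume that in the embedding by the complete linear system, $X$ is a scheme-theoretic intersection of quadrics. Every sufficiently high power of an ample line bundle has this property \cite{mum}.

Take $A=C=H^0(X,\mathcal L)$. Let $S$ be the image of the multiplication map $A\otimes C\to H^0(X,\mathcal L^2)$, and take $B=S^\vee$. The tensor $(x,\beta,y)\mapsto\beta(xy)$ is concise, since $X$ is reduced. We write $\G_{X,\mathcal L}$ for the corresponding algebra.

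\begin{cor}\label{varieties}
The quiver of the 2-Calabi--Yau tilted algebra $\G_{X,\mathcal L}$ depends only on the dimensions of $H^0(X,\mathcal L)$ and $S$. The algebra determines the pair $(X,\mathcal L)$ up to isomorphism.
\end{cor}

\begin{proof}
The first claim is clear. By Theorem \ref{main}(d), the algebra determines the kernel of $A\otimes C\to B^\vee$, up to linear automorphisms of $A$ and $C$. The elements of this kernel are bilinear equations on $\mathbb P(A^\vee)\times\mathbb P(C^\vee)$.

They include the elements $x\otimes y-y\otimes x$, which cut out the diagonal. On the diagonal they restrict to all the quadrics containing $X$. So their zero scheme is $X$, and $\mathcal L$ is the restriction of $\mathcal O(1,0)$.
\end{proof}

We end with the consequences for cluster categories. For $t$ concise, let $\C_t$ be the cluster category of $(Q,W_t)$, and put
$$d=abc-a^2-b^2-c^2+2.$$

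\begin{cor}\label{categories}
Let $t$ be concise. The concise tensors $t'$ for which $\C_{t'}$ is equivalent to $\C_t$, as a $K$-linear triangulated category, form at most countably many isomorphism classes. Each of these classes has codimension at least $d$ in the space of tensors.

In particular, if $K$ is uncountable and $d>0$, then there are uncountably many pairwise inequivalent categories $\C_t$.
\end{cor}

\begin{proof}
If $\C_{t'}\simeq\C_t$, then $\G_{t'}$ is the endomorphism algebra of a cluster-tilting object in $\C_t$. There are at most countably many such algebras by Theorem \ref{cluster}(b). Each of them determines $t'$ by Theorem \ref{main}(d).

The group $\GL(A)\times\GL(B)\times\GL(C)$ contains a two-dimensional torus which acts trivially on tensors. So its orbits have dimension at most $a^2+b^2+c^2-2=abc-d$. Over an uncountable field, an irreducible variety is not a countable union of subvarieties of smaller dimension. This gives the last claim.
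\end{proof}

For $a=b=c=n$ we have $d=n^3-3n^2+2$, while the quiver has $n^3+3n-1$ arrows. So on four vertices, and in the presence of a reddening sequence, the number of parameters can be asymptotically as large as the number of arrows.

\end{document}
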